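# Sharp hypotheses for the $C^0$–singularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract** The $C^0$–Singularity Theorem of Rourke and Sanderson carries one plane field to another along a submanifold by a small isotopy. It assumes that the fields are homotopic through integrable fields and that the singularities are regular. Its authors left open whether integrability is needed.

We determine the exact hypotheses. A foliation can be carried to every homotopic foliation if and only if the dimension of the submanifold is less than the codimension of the foliation and the submanifold meets plaques in totally disconnected sets. An arbitrary plane field can be carried along every homotopy if and only if the same dimension condition holds, the singularities have corank one, and no arc of the submanifold is tangent to the field. A corank two example shows that integrability cannot simply be deleted from the original theorem.

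**AMS Classification** 57R45, 57R52; 57R25, 57R30, 58A30

**Keywords** Compression, isotopy, singularities, plane field, foliation, light map

## 1 Introduction

All manifolds, maps and homotopies are smooth. Let $W$ be a Riemannian manifold without boundary of dimension $q+n$, where $q,n\ge1$, and let $M^m\subset W$ be a non-empty compact submanifold, possibly with boundary. A *plane field* is a subbundle of codimension $q$ of a tangent bundle. Fields defined only near $M$ are included by shrinking $W$. Isotopies are ambient, compactly supported and start at the identity. An *$\varepsilon$–isotopy* moves every point less than $\varepsilon$.

For a map $f$ transverse to a plane field $\eta$ put $f^*\eta=(df)^{-1}\eta$. A diffeomorphism $\phi$ *carries $\xi$ to $\eta$ along $M$* if $\phi^*\eta=\xi$ at each point of $M$. The *corank* of $\xi$ at $x\in M$ is $\dim(\xi_x\cap T_xM)$. The field is *normal* where the corank is zero and *singular* elsewhere.

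Rourke and Sanderson say that $\xi$ has *regular singularities* if $M$ has a finite filtration by closed sets whose successive differences are manifolds to which $\xi$ is normal. They prove the following [7; Theorem 5.2].

**$C^0$–Singularity Theorem** *Let $m<q$, let $\xi$ have regular singularities on $M$, and let $\xi'$ be homotopic to $\xi$ through integrable plane fields. Then arbitrarily small isotopies carry $\xi$ to $\xi'$ along $M$.*

When $\xi'$ is tangent to the fibres of a submersion $p$, this prescribes the singularities of $p$ on a nearby copy of $M$. It is noted in [7] that some hypothesis on the singularities is unavoidable, and that no example was known to show the need for integrability. We settle both points.

**Definitions** Let $\lambda$ be an integrable plane field on a manifold $V$. A *chart* is a diffeomorphism $(s,y)$ of an open subset of $V$ onto $\mathbb R^q\times\mathbb R^d$ with $\lambda=\ker ds$. Its *plaques* are the fibres of $s$. A closed set $X\subset V$ is *light* if it meets every plaque in a totally disconnected set. It is *thin* if, in addition, $s(Y)$ is nowhere dense for each compact $Y\subset X$ lying in a chart.

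Both conditions are local, so they may be checked in any family of charts covering $X$. A light subset of a submanifold of dimension less than $q$ is thin.

**Theorem 1.1** *For an integrable plane field $\xi$ the following are equivalent.*

(a) *For every integrable $\xi'$ homotopic to $\xi$ through arbitrary plane fields, and every $\varepsilon>0$, some $\varepsilon$–isotopy carries $\xi$ to $\xi'$ along $M$.*

(b) *$m<q$ and $M$ is light.*

*When (b) holds, $\xi$ can be carried to $\xi'$ on a whole neighbourhood of $M$.*

**Theorem 1.2** *For an arbitrary plane field $\xi$ the following are equivalent.*

(a) *For every homotopy of plane fields $\xi_t$ with $\xi_0=\xi$, and every $\varepsilon>0$, there is an $\varepsilon$–isotopy $\phi_t$ which carries $\xi$ to $\xi_t$ along $M$ for all $t$.*

(b) *$m<q$, the corank is at most one everywhere, and no arc in $M$ is everywhere tangent to $\xi$.*

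*If $q\ge 2n-3$, the equivalence remains true when (a) is required only at $t=1$.*

Regular singularities exclude tangent arcs, since any arc has a subarc inside one stratum. For integrable $\xi$ they also imply lightness, since $M$ then meets each plaque in a countable set. The converses fail (Example 5.3). Thus Theorem 1.1 strictly extends the $C^0$–Singularity Theorem, and Theorem 1.2 removes integrability from it in corank one. In corank two the theorem is false without integrability (Example 5.4). For line fields, the obstruction noticed in [7], a piece of flow line lying in $M$, turns out to be the only one when $m<q$.

The non-singular case goes back to Gromov's theorem on directed embeddings [4; 2.4.5] and the Normal Deformation Theorem of [5, 6]. Singularities are treated in [7] one stratum at a time. Stratifications also underlie Szűcs's compression theorem for maps with stable singularities [9], Ryabichev's construction of equidimensional maps with prescribed generic singularities [8], and Varley's parametrised theorem [10], as it is described in [7]. For $m\ge q$, Eliashberg [1] and Eliashberg and Mishachev [3] simplify tangencies to folds, and [3] allows non-integrable fields.

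A light set need not have a suitable stratification, so we argue differently. We collapse a neighbourhood of the set onto finitely many transversals, and turn only the transversals. Then we stop the collapse just before its end. The target field now pulls back to a field $C^\infty$–close to the original one, and a perturbation removes the error.

The collapse is constructed in section 2 and the transversals are turned in section 3. Section 4 proves a general theorem for thin sets, which gives (b)$\Rightarrow$(a) in both theorems. Section 5 contains the converses and the examples.

## 2 Collapsing a thin set

In this section $\lambda$ is an integrable plane field of rank $d\ge1$ on $V$, and $X\subset V$ is compact and thin. A map defined on $V$ is *basic* on an open set if its derivative vanishes on $\lambda$ there. A homotopy $\theta_t\colon V\to V$ is *admissible* if, on some neighbourhood of $X$, every $\theta_t$ is transverse to $\lambda$ and satisfies $\theta_t^*\lambda=\lambda$. An admissible isotopy takes $X$ to a thin set.

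**Lemma 2.1** *Let $Z\subset X$ be compact and $U\supset Z$ open. There is a function $\rho\colon V\to[0,1]$, compactly supported in $U$, which equals $1$ near $Z$ and is basic near $X$.*

**Proof** Take a point $(s_0,y_0)$ of $Z$ in a chart, and let $X_s=\{y:(s,y)\in X\}$. The set $X_{s_0}$ is locally compact and totally disconnected, so $y_0$ has arbitrarily small compact open neighbourhoods $P$ in it. Choose $b(y)\ge0$, with small compact support, equal to $1$ near $P$ and to $0$ near $X_{s_0}-P$. The support of $db$ misses $X_s$ for all $s$ near $s_0$. So if $a(s)$ is a bump function supported close enough to $s_0$, then $a(s)b(y)$ is supported in $U$ and basic near $X$.

A finite sum of such functions is positive on $Z$. Compose this sum with a suitable function $\mathbb R\to[0,1]$. $\square$

**Lemma 2.2** *Let $Q\subset\mathbb R^q$ be an open cube of diameter $\mu$, let $C\subset Q$ be compact, and let $F\ne Q$ be a closed subset of $Q$. There is an isotopy $k_t$, supported in $Q$, with $|\partial_tk_t|\le\mu$ and $k_1(C)\cap F=\emptyset$.*

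**Proof** Choose $z\in Q-F$ and put $h_t(s)=z+(1-ct)(s-z)$, with $c<1$ so close to $1$ that $h_1(C)$ misses $F$. Let $\chi\colon Q\to[0,1]$ have compact support and equal $1$ on $C$. Integrate the time-dependent vector field whose value at $h_t(s)$ is $\chi(s)\,\partial_th_t(s)$. $\square$

Fix a chart, a coordinate $y_i$ and a number $\delta>0$. Say that a compact set $Y$ in the chart *has gaps* if no plaque meets $Y$ at each of $q+1$ consecutive levels $y_i=j\delta$, $j\in\mathbb Z$. By compactness, this property passes to all compact subsets of some neighbourhood of $Y$.

**Lemma 2.3** *Let $Y\subset X$ be a compact set in the chart. There is an arbitrarily small admissible isotopy $\gamma_t$, supported in the chart, such that $\gamma_1(Y)$ has gaps.*

**Proof** Only finitely many of the sets $Y_j=Y\cap\{y_i=j\delta\}$ are non-empty. For each of these take a function $\rho_j$ from Lemma 2.1, equal to $1$ near $Y_j$ and supported in the slab $|y_i-j\delta|<\delta/2$. Then choose $\mu>0$, as small as we please, with $\mu\sup|d\rho_j|<1$ for all $j$.

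Take a cubical lattice in $\mathbb R^q$ with cubes of diameter $\mu$. Let $Q_j$ be the union of its open cubes, translated by $j/(q+1)$ times the main diagonal of a cube. This set depends only on $j$ modulo $q+1$. Each coordinate of a point excludes that point from at most one of $Q_0,\dots,Q_q$, so these sets cover $\mathbb R^q$. (This is the usual covering of dimension theory.) Choose compact sets $C_j\subset Q_j$, also periodic in $j$, which together cover the closed $\mu$–neighbourhood of $s(Y)$.

Since $s(Y_j)$ is nowhere dense, Lemma 2.2, applied cube by cube, gives an isotopy $k^j_t$ of speed at most $\mu$ with $k^j_1(C_j)\cap s(Y_j)=\emptyset$. On the $j$th slab define
$$\gamma_t(s,y)=\Big(\big(k^j_{t\rho_j(s,y)}\big)^{-1}(s),\ y\Big),$$
and extend by the identity. To invert this map we must solve $s=k^j_{t\rho_j(s,y)}(s')$ for $s$. By the choice of $\mu$ the right side is a contraction in $s$, so there is a unique solution and it depends smoothly on $(s',y,t)$. Hence $\gamma_t$ is an isotopy, and it moves points at most $\mu$ in the chart. Near $X$ each $\rho_j$ is locally a function of $s$ alone, so $\gamma_t$ is admissible.

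The levels are preserved, and $s(\gamma_1Y_j)=(k^j_1)^{-1}s(Y_j)$ misses $C_j$. Any $q+1$ consecutive sets $C_j$ cover $s(\gamma_1Y)$, so $\gamma_1Y$ has gaps. $\square$

**Proposition 2.4** *Let $Y\subset X$ be compact and $U\supset Y$ open. There is an arbitrarily small admissible homotopy $\theta_t$ of the identity of $V$, compactly supported in $U$, such that $\theta_t$ is a diffeomorphism for $t<1$ and $R=\theta_1$ is basic near $Y$.*

*Moreover $Y$ is a finite union of compact sets $Y_j$ such that $R$ maps a neighbourhood of $Y_j$ submersively to an embedded open $q$–disc $T_j$ transverse to $\lambda$, and $R(Y_j)$ is nowhere dense in $T_j$.*

**Proof** We construct $\theta_t$ in the form $c_t\gamma_t$. Here $\gamma_t$ is an admissible isotopy, while $c_t$ satisfies $c_t^*\lambda=\lambda$ everywhere and is a diffeomorphism for $t<1$.

Suppose first that $Y$ lies in a chart inside $U$, and choose a small $\delta$. Apply Lemma 2.3 for $i=1,\dots,d$ in turn, making each move small enough to keep the gaps already obtained. This gives $\gamma_t$. Put $Y'=\gamma_1Y$.

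Fix $i$ and $s$, and let $E$ be the compact set of values taken by $y_i$ on the part of $Y'$ over $s$. Points outside $E$ divide an interval containing $E$ into subintervals of length at most $(q+1)\delta$. On each subinterval take a non-decreasing self-map which is the identity near the ends and constant near the points of $E$. Extend by the identity. The resulting function is also locally constant near the corresponding sets $E$ for nearby $s$.

A partition of unity in $s$, with the identity function used away from $s(Y')$, therefore gives a function $r_i(s,y_i)$ such that
$$\partial r_i/\partial y_i\ge0,\qquad |r_i-y_i|\le(q+1)\delta,\qquad \partial r_i/\partial y_i=0\ \text{ near }Y'.$$
The support of $r_i-y_i$ lies in a compact set of the $(s,y_i)$–space which can be taken independent of small $\delta$.

Let $\chi_i$ be a compactly supported cut-off function of the other $y$–coordinates, equal to $1$ on a large box. Let $c^i_t$ replace $y_i$ by $y_i+t\chi_i(r_i-y_i)$ and fix the remaining coordinates. It is a diffeomorphism for $t<1$. Put $c_t=c^1_t\cdots c^d_t$. Near $Y'$ we have
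$$c_1(s,y)=\big(s,r_1(s,y_1),\dots,r_d(s,y_d)\big),$$
which is basic. This deals with one chart.

In general, write $Y=Z_1\cup\dots\cup Z_l$ with each $Z_j$ compact and in a chart inside $U$. All moves will be small enough to keep the $Z_j$ in their charts. Suppose we have $c_t$ and $\gamma_t$ with $c_1$ basic on an open set $O$ containing $\gamma_1(Z_1\cup\dots\cup Z_{j-1})$. Apply the first case to $\gamma_1Z_j\subset\gamma_1X$. We obtain $c'_t$ and $\gamma'_t$, which we take so small that $c'_1\gamma'_1\gamma_1$ maps $Z_1\cup\dots\cup Z_{j-1}$ into $O$. Since $dc'_1(\lambda)\subset\lambda$, the map $c_1c'_1$ is basic near $\gamma'_1\gamma_1(Z_1\cup\dots\cup Z_j)$. Replace $c_t$ by $c_tc'_t$, and $\gamma$ by $\gamma$ followed in time by $\gamma'$. This completes the induction.

Finally, near a point of $Y$ we have $R(s,y)=f(s)$. By admissibility $f$ is transverse to $\lambda$, so it embeds a small $q$–disc. The last assertion follows because $X$ is thin and $Y$ is compact. $\square$

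## 3 Turning a transversal

We shall use the fact that a small isotopy $g_t$ of a submanifold extends to a small isotopy of $W$, supported as near as we wish to the support of $g_t$. To see this, lift $g_t$ to fibrewise isometries $\tilde g_t$ of the normal bundle and use $v\mapsto\tilde g_{t\chi(|v|)}(v)$ in a thin tube, where $\chi$ is a cut-off function.

We also need the following case of the Holonomic Approximation Theorem of Eliashberg and Mishachev [2; Theorem 1.2.1].

*Let $L$ be a polyhedron of positive codimension in a closed manifold $P$, let $F$ be a section of the jet bundle $J^1(P,\mathbb R^q)$, and let $\kappa>0$. There are a diffeomorphism $g$ of $P$ and a map $u$ to $\mathbb R^q$, defined near $g(L)$, whose $1$–jet is within $\kappa$ of $F$.*

The next two lemmas adapt the proofs of the directed embedding theorem in [2, 6] from polyhedra to nowhere dense sets.

**Lemma 3.1** *Let $K\subset\mathbb R^q$ be compact and nowhere dense, let $\beta\colon\mathbb R^q\to{\rm Hom}(\mathbb R^q,\mathbb R^n)$ have compact support, and let $\varepsilon>0$. There are an $\varepsilon$–isotopy $\sigma_t$, supported within $\varepsilon$ of ${\rm supp}\,\beta$, and a map $h\colon\mathbb R^q\to\mathbb R^n$, supported in ${\rm supp}\,\beta$, such that $|h|<\varepsilon$ everywhere and $\|dh-\beta\|<\varepsilon$ on $\sigma_1K$.*

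**Proof** Take $P=\mathbb R^q/\mathbb Z^q$, let $L$ be the image of the boundary of the unit cube, and let $F$ have value $0$ and derivative $I$ at each point. Extend the resulting $u$ over $P$. The compact set $C$ on which $\|du-I\|\ge\kappa$ lies in the open disc $P-g(L)$.

Under the covering $s\mapsto s/\mu$ this disc pulls back to disjoint open discs of diameter $O(\mu)$, each containing a copy of $C$. Finitely many of them meet ${\rm supp}\,\beta$. Identify each of these with a cube, and move $K$ off the copy of $C$ by the inverse of the isotopy in Lemma 2.2. This defines $\sigma_t$.

Put $h(s)=\mu\,\beta(s)\,u(s/\mu)$. Then $h=O(\mu)$, and $\|dh-\beta\|\le\kappa\sup\|\beta\|+O(\mu)$ on $\sigma_1K$. Choose first $\kappa$ and then $\mu$ small. $\square$

For the rest of the section $T\subset W$ is an embedded open $q$–disc, $K\subset T$ is compact and nowhere dense in $T$, and $A\subset W$ is closed.

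**Lemma 3.2** *Let $G_t$ be a homotopy of fields of $q$–dimensional planes, defined near $K$ in $W$. Suppose that $G_0$ is tangent to $T$ and that $G_t=G_0$ near $A$. For each $\varepsilon>0$ there is an $\varepsilon$–isotopy $\phi_t$, fixed near $A$, such that the tangent planes of $\phi_tT$ at the points of $\phi_tK$ are within angle $\varepsilon$ of $G_t$.*

**Proof** Assume $\varepsilon<1$ and put $\alpha=\varepsilon/10$. Fix a compact neighbourhood of $K$, inside which $K$ will stay. Subdivide $[0,1]$ so that, on this neighbourhood, $G_t$ turns through less than $\alpha$ on each $[t_j,t_{j+1}]$.

Suppose that by time $t_j$ we have moved $(T,K)$ to $(T',K')$, with error less than $\alpha$ at that time. Use the normal exponential map to give coordinates in $\mathbb R^q\times\mathbb R^n$ near $T'$. Along $T'$ near $K'$, the field $G_{t_{j+1}}$ is within $2\alpha$ of the tangent plane. It is therefore the graph of a field $\beta$ of linear maps, and $\beta$ vanishes near $A$. Cut $\beta$ off outside a neighbourhood of $K'$ and apply Lemma 3.1 with a very small constant.

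During $[t_j,t_{j+1}]$, first perform $\sigma_t$ inside $T'$. Then slide $T'$ along the normal fibres through the graphs of $\tau h$, $0\le\tau\le1$. Both moves extend to arbitrarily small isotopies of $W$ fixed near $A$. At the moving points of $K'$ the tangent plane turns through less than $3\alpha$, so it stays within $\varepsilon$ of $G_t$. It finishes within $\alpha$ of $G_{t_{j+1}}$, and the induction continues. $\square$

**Lemma 3.3** *Let $S\subset W$ be a submanifold and $Z\subset S$ a compact set. Let $\zeta_t,\eta_t$ be homotopies of plane fields of $W$ along $S$, transverse to $S$, with $\zeta_0=\eta_0$ and $\zeta_t\cap TS=\eta_t\cap TS$. There is an arbitrarily small isotopy $\psi_t$, fixing $S$ pointwise, with $\psi_t^*\eta_t=\zeta_t$ on $Z$. If $\zeta_t=\eta_t$ near $A$, it can be taken fixed near $A$.*

**Proof** The orthogonal complement of $\zeta_t\cap TS$ in $TS$ is complementary in $TW$ to both $\zeta_t$ and $\eta_t$. Let $b_t$ be the projection onto it along $\zeta_t$ minus the projection along $\eta_t$. Then $b_t$ takes values in $TS$ and vanishes on $TS$. Also $b_0=0$ and $(1+b_t)\zeta_t=\eta_t$.

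Choose a time-dependent vector field which vanishes on $S$ and has derivative $\dot b_t$ at the points of $Z$. In the relative case choose it zero near $A$. Cutting it off close to $Z$ makes it uniformly small. At a point of $Z$ the derivative $B_t$ of its flow satisfies $\dot B_t=\dot b_tB_t$. Since $\dot b_tb_t=0$, the solution is $B_t=1+b_t$. $\square$

**Proposition 3.4** *Let $\zeta_t,\eta_t$ be homotopies of plane fields on $W$ with $\zeta_0=\eta_0$, and with $\zeta_t=\eta_t$ near $A$. Suppose that each $\zeta_t$ is transverse to $T$ at $K$. There is an arbitrarily small isotopy $\phi_t$, fixed near $A$, with $\phi_t^*\eta_t=\zeta_t$ on $K$ for all $t$.*

**Proof** Near $K$, extend the tangent planes of $T$ to a field $G_0$ complementary to every $\zeta_t$. It is complementary to $\eta_t$ near $A$, and also for small $t$. The complements of a subspace form an affine space, so a partition of unity gives complements $G_t$ to $\eta_t$ which start at $G_0$ and equal $G_0$ near $A$.

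Lemma 3.2 now gives a small isotopy $\phi'_t$ with $(\phi'_t)^*\eta_t$ transverse to $T$ near $K$. Finish with Lemma 3.3, taking $S$ to be a neighbourhood of $K$ in $T$. Both intersections with $TS$ are zero. $\square$

## 4 Carrying a plane field along a thin set

We first show that a foliation is stable near a thin set.

**Lemma 4.1** *Let $X\subset V$ be compact and thin for $\lambda$. Let $\lambda^k_t$, $k=1,2,\dots$, be homotopies of plane fields on a fixed neighbourhood of $X$, with $\lambda^k_0=\lambda$. Suppose that $\lambda^k_t\to\lambda$ in $C^\infty$, uniformly in $t$. Then there are a neighbourhood $N'$ of $X$ and, for large $k$, isotopies $\Psi^k_t$ of $V$, tending to the identity in the same sense, such that $(\Psi^k_t)^*\lambda^k_t=\lambda$ on $N'$ whenever $\lambda^k_t$ is integrable.*

*If all the $\lambda^k_t$ equal $\lambda$ on a fixed neighbourhood of a closed set, the isotopies can be taken fixed near that set.*

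**Proof** For $z$ in a compact neighbourhood of $X$, use $\exp_z$ to give coordinates $(a,b)\in\lambda_z^\perp\oplus\lambda_z$ near $z$. For a plane field $\nu$ close to $\lambda$, let $E^\nu_z(a,b)$ be the end of the path tangent to $\nu$ which starts at $(a,0)$ and covers the segment from $0$ to $b$. If $\nu$ is integrable, $E^\nu_z$ maps each set $a=\text{constant}$ into a plaque of $\nu$.

The derivative of $E^\lambda_z$ at the origin is the identity. So for some $\delta>0$, and all $\nu$ close to $\lambda$, the map
$$\Phi^\nu(z,x)=E^\nu_z\big((E^\lambda_z)^{-1}x\big)$$
is defined when ${\rm dist}(z,x)<\delta$. We have $\Phi^\lambda(z,x)=x$, and $\Phi^\nu\to\Phi^\lambda$ in $C^\infty$ as $\nu\to\lambda$. If $\nu$ is integrable, the derivative of $\Phi^\nu$ in $x$ takes $\lambda$ into $\nu$.

Next we find a basic map $r$ from a neighbourhood of $X$ to $V$ with ${\rm dist}(r(x),x)<\delta$. Lemma 2.1 gives finitely many functions $\rho_i$, basic near $X$ and supported in very small balls about points $z_i$, whose sum is positive on $X$. Embed $V$ in a Euclidean space, and let $r$ be $\sum\rho_iz_i/\sum\rho_i$ followed by the tubular retraction onto $V$.

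Put $\Psi^\nu(x)=\Phi^\nu(r(x),x)$. Since $dr$ vanishes on $\lambda$, we have $d\Psi^\nu(\lambda)\subset\nu$ for integrable $\nu$. Since $r$ does not depend on $\nu$, the map $\Psi^\nu$ tends to the inclusion in $C^\infty$ as $\nu\to\lambda$. Extend it over $V$ as $\exp_x(\chi(x)\exp_x^{-1}\Psi^\nu(x))$, where $\chi$ is a fixed cut-off function equal to $1$ near $X$. This is a diffeomorphism when $\nu$ is close to $\lambda$. Now take $\nu=\lambda^k_t$.

For the last assertion, choose $\delta$ so small that, for $x$ near the closed set, the paths used stay in the region where $\nu=\lambda$. $\square$

**Theorem 4.2** *Let $\xi_t$ be any homotopy of plane fields on $W$, constant near a closed set $A$. Let $V\subset W$ be a submanifold of dimension greater than $q$, transverse to $\xi_0$, such that $\lambda=\xi_0\cap TV$ is integrable. Let $X\subset V$ be compact and thin for $\lambda$, and let $\varepsilon>0$.*

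*Then there are a compact neighbourhood $N$ of $X$ in $V$ and an $\varepsilon$–isotopy $\phi_t$ of $W$, fixed near $A$, such that $\phi_t^*\xi_t=\xi_0$ at the points of $N$*

(i) *for every $t$ at which $\xi_t$ is integrable, and*

(ii) *for all $t$, if $\dim V=q+1$.*

*With $N$ fixed, we can also make $\phi_t^*\xi_t$ arbitrarily $C^\infty$–close to $\xi_0$ along $N$, for all $t$ at once.*

**Proof** *Step 1: collapsing.* Choose closed sets $A\subset A_1\subset A_2\subset A_3$, each in the interior of the next, with $\xi_t$ constant near $A_3$. Apply Proposition 2.4 with $Y=X-{\rm int}\,A_2$ and $U=V-A_1$. Take $\theta_t$ so small that it moves points less than $\varepsilon/4$ and that $R(X\cap A_2)\subset{\rm int}\,A_3$. Put $K_j=R(Y_j)$. The discs $T_j$ are transverse to $\xi_0$ in $W$.

*Step 2: turning the transversals.* Call a plane *$\kappa$–close* if it is the graph of a linear map $\xi_0\to\xi_0^\perp$ of norm less than $\kappa$. Choose $\kappa$ so that, for every $j$, the $\kappa$–close planes at points of $K_j$ are transverse to $T_j$. We claim that there is an $(\varepsilon/4)$–isotopy $\psi_t$, fixed near $A_3$, such that $\eta_t=\psi_t^*\xi_t$ is $\kappa$–close on every $K_j$ for all $t$.

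Suppose this has been achieved on $K_1,\dots,K_{j-1}$, and put $B=A_3\cup K_1\cup\dots\cup K_{j-1}$. On a neighbourhood of $B$ the field $\eta_t$ is the graph of some $L_t$ with $\|L_t\|<\kappa$. Let $\chi\colon W\to[0,1]$ be supported in that neighbourhood and equal to $1$ near $B$. Let $\zeta_t$ be the graph of $\chi L_t$. It is $\kappa$–close everywhere, equals $\eta_t$ near $B$, and starts at $\xi_0=\eta_0$.

Proposition 3.4 gives an arbitrarily small isotopy $\psi'_t$, fixed near $B$, with $(\psi'_t)^*\eta_t=\zeta_t$ on $K_j$. Replace $\psi_t$ by $\psi_t\psi'_t$. The claim follows by induction.

*Step 3: stopping short.* Regard $\theta_a$ as a map $V\to W$, and let
$$\Gamma=([0,1]\times\{0\})\cup(\{1\}\times[0,1]).$$
We check that on some compact neighbourhood $N_0$ of $X$ in $V$, and for all $(a,b)\in\Gamma$, the map $\theta_a$ is transverse to $\eta_b$ and $\theta_a^*\eta_b=\lambda$.

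For $b=0$ this is admissibility. Let $a=1$. Near $X\cap A_2$ it is again admissibility, because $\eta_b=\xi_0$ on $A_3$. At a point of $Y_j$ the image of $dR$ is the tangent plane of $T_j$, so by Step 2 the map $R$ is transverse to every $\eta_b$ near $Y$. There $R^*\eta_b$ contains $\lambda$, since $R$ is basic, and the two fields have the same rank. This completes the check.

By compactness, $\theta_a^*\eta_b$ is defined on $N_0$, and is smooth in all its variables, for $(a,b)$ near $\Gamma$. Put
$$a_k(t)=\frac{kt}{1+kt},\qquad \lambda^k_t=\theta_{a_k(t)}^*\eta_t .$$
The paths $(a_k(t),t)$ approach $\Gamma$ uniformly, so $\lambda^k_t\to\lambda$ in $C^\infty$ on $N_0$, uniformly in $t$. Since $a_k(0)=0$ and $a_k<1$, the maps $\theta_{a_k(t)}$ form an isotopy of $V$.

The field $\lambda^k_t$ equals $\lambda$ for $t=0$ and on $N_0\cap A_1$. It is integrable in case (i), being a transverse pull-back of a foliation. It is integrable in case (ii), being a line field.

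*Step 4: removing the error.* Apply Lemma 4.1, and fix a compact neighbourhood $N$ of $X$ in the interior of $N'$. For large $k$, extend $\theta_{a_k(t)}\Psi^k_t$ to an $(\varepsilon/2)$–isotopy $g_t$ of $W$, fixed near $A$. Near $N$, the field $(\psi_tg_t)^*\xi_t$ is transverse to $V$ and meets $TV$ in
$$\lambda_t=(\Psi^k_t)^*\lambda^k_t.$$
This equals $\lambda$ in cases (i) and (ii), and in all cases it tends to $\lambda$ as $k\to\infty$.

Write $\xi_0=\lambda\oplus\omega$ along $V$. By Lemma 3.3, a further $(\varepsilon/4)$–isotopy, fixed near $A$, pulls $(\psi_tg_t)^*\xi_t$ back to $\lambda_t\oplus\omega$ on $N$. The composite is the required isotopy. $\square$

**Proof of Theorem 1.1, (b)$\Rightarrow$(a)** Apply Theorem 4.2(i) with $V=W$ and $X=M$. This also gives the statement about a neighbourhood of $M$. $\square$

**Proof of Theorem 1.2, (b)$\Rightarrow$(a)** Let $\Sigma\subset M$ be the singular set, which is compact. Over $\Sigma$ the spaces $(TM+\xi)^\perp$ form a continuous subbundle of rank $q+1-m$ of the normal bundle of $M$. Approximate it by a smooth subbundle defined near $\Sigma$ and exponentiate, first adding an external collar to $M$ if it has boundary. We obtain a $(q+1)$–manifold $V$, transverse to $\xi$, which contains a compact neighbourhood $X$ of $\Sigma$ in $M$.

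The plaques of $\lambda=\xi\cap TV$ are curves tangent to $\xi$, and $X$ contains no interval of one. So $X$ is light, and it is thin because $m<q$. Theorem 4.2(ii) gives a small isotopy with $\phi_t^*\xi_t=\xi$ on $X$ for all $t$.

It remains to treat the non-singular part. Write $M=B_0\cup\dots\cup B_l$ with compact $B_j$, where $B_0$ lies in the interior of $X$ in $M$, and each other $B_j$ has a compact neighbourhood $K_j$ in $M$ lying in a $q$–disc transverse to $\xi$. As $m<q$, the set $K_j$ is nowhere dense in this disc.

Suppose that $\eta_t=\phi_t^*\xi_t$ equals $\xi$ on a neighbourhood $O$ in $M$ of $B=B_0\cup\dots\cup B_{j-1}$. Near $B$ in $W$, the field $\eta_t$ is the graph of some $L_t\colon\xi\to\xi^\perp$. Define $\zeta_t$ as in Step 2, using a function $\chi$ whose support meets $M$ only in $O$. Then $\zeta_t=\xi$ at every point of $M$. Proposition 3.4, applied relative to $B$, extends the equality over $K_j$. Induction on $j$ finishes the proof. $\square$

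**Addenda** (1) *Non-compact sets.* If $X\subset W$ is closed and thin for an integrable $\xi$, then $\xi$ can be carried near $X$ to any homotopic integrable field by a small isotopy, now without compact support.

Indeed, using a proper function, write $X=X'\cup X''$, where each part is a locally finite union of disjoint compact sets. Apply Theorem 4.2 in disjoint neighbourhoods of the pieces of $X'$. Near $X'$ the pulled back homotopy consists of graphs of maps $L_t$ with $L_0=L_1=0$. Multiplying $L_t$ by a cut-off function makes the homotopy constant near $X'$ without changing its ends. Now treat the pieces of $X''$ relative to $X'$. This covers the closed weakly stratified sets allowed in [7], which are thin.

(2) *Arbitrary dimensions.* Let $\xi$ be integrable, let $m$ be arbitrary, and let $X$ be the set of points at which $M$ is not transverse to $\xi$. If $X$ is light, then it is thin by Sard's theorem. So near $X$ the field $\xi$ can be carried to any homotopic integrable field by a small isotopy. Thus all the prescribed critical germs can be realised even when $m\ge q$, although further critical points may appear elsewhere.

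## 5 Necessity of the hypotheses

Let $D\subset W$ be an embedded closed ball with coordinates $(s,y)\in\mathbb R^q\times\mathbb R^n$. Any plane field $\xi$ is homotopic to one which equals $\ker ds$ on $D$. To see this, first deform $\xi$ to be constant in coordinates on some small ball. Then move that ball onto $D$ by the disc theorem, reversing $y_1$ if orientations require it. If $\xi$ is integrable the first step is unnecessary, and the homotopy is through integrable fields. Call the fields obtained in this way *test fields*.

**Proposition 5.1** *Suppose that $\xi$ can be carried to every test field along $M$ by arbitrarily small isotopies. Then no arc of $M$ is tangent to $\xi$, and $m<q$. If $\xi$ is integrable, then $M$ is light.*

**Proof** Suppose that $M$ contains a tangent arc, or that $\xi$ is integrable and $M$ is not light. In either case there is a submanifold $L$ tangent to $\xi$ such that $L\cap M$ contains a small compact connected set $C$ with more than one point. Choose $D$ containing $C$ in its interior, with $s_1$ not constant on $C$.

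Let $\phi$ be close to the identity and carry $\xi$ to the test field along $M$. Every point of $C$ is critical for $s_1\phi|L$. By Sard's theorem the connected set $s_1\phi(C)$ has measure zero, so it is a point. This is impossible when $\phi$ is close enough to the identity.

On the open subset of ${\rm int}\,M$ where the corank is least, $\xi\cap TM$ is a subbundle. It has no integral arcs, so it is zero. Hence $m\le q$.

Suppose $m=q$. Near a non-singular interior point choose coordinates $(a,b)$ with $M=\{b=0\}$, and take a test field with $s=(a_1^2+b_1,a_2,\dots,a_q)$. On a fixed small disc of $M$ the maps $s\phi$ are then local diffeomorphisms, and they approximate the fold $(a_1^2,a_2,\dots,a_q)$ uniformly. On small discs about $(\pm c,0,\dots,0)$ the fold has opposite degrees over $(c^2,0,\dots,0)$, and so does any close approximation. But the Jacobian of $s\phi$ has constant sign. This contradiction gives $m<q$. $\square$

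This completes the proof of Theorem 1.1.

Write a plane field locally as $\xi=\ker\alpha$, where $\alpha$ is an $\mathbb R^q$–valued $1$–form. A $2$–plane $P\subset\xi_x$ is *isotropic* if $d\alpha|P=0$. This does not depend on the choice of $\alpha$, and it always holds if $\xi$ is integrable near $x$.

**Lemma 5.2** *Let $\phi$ carry $\xi$ to $\eta$ along $M$, and let $P\subset\xi_x\cap T_xM$ be a $2$–plane. Then $P$ is isotropic for $\xi$ if and only if $d\phi(P)$ is isotropic for $\eta$.*

**Proof** Let $\alpha$ define $\xi$ and let $\beta$ define $\phi^*\eta$. At points of $M$ we have $\beta=B\alpha$, where $B$ is a smooth invertible matrix. Restrict this equation to $M$ and differentiate. Since $\alpha$ vanishes on $P$, we get $d\beta|P=B\,d\alpha|P$. $\square$

**Proof of Theorem 1.2, (a)$\Rightarrow$(b)** By Proposition 5.1 we need only exclude a $2$–plane $P\subset\xi_x\cap T_xM$. During $0\le t\le\frac12$, deform $\xi$ to a test field on a ball about $x$. Continue the homotopy so that, on a smaller ball and for $t\ge\frac12$,
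$$\xi_t=\ker\Big(ds_1-\sum_{i<j}a_{ij}(t)\,y_i\,dy_j,\ ds_2,\ \dots,\ ds_q\Big).$$
Choose the smooth functions $a_{ij}$ to vanish for $t\le\frac12$, and so that each of them is the only non-zero one at some sequence of times tending to $\frac12$. Sums of small bump functions with disjoint supports will do.

Let $\phi_t$ be a small isotopy as in (a), and put $P_t=d\phi_t(P)$. The plane $P_{1/2}$ is isotropic, so by Lemma 5.2 every $P_t$ is isotropic. Hence each form $dy_i\wedge dy_j$ vanishes on $P_t$ at a sequence of times tending to $\frac12$. By continuity all these forms vanish on $P_{1/2}$. This is impossible for a $2$–plane in $\ker ds$.

Finally let $q\ge2n-3$, and assume (a) only at $t=1$. Proposition 5.1 still applies, and a test field shows that $P$ is isotropic. Now take a homotopic field $\xi'$ defined near $x$ by the forms
$$\alpha_k=ds_k-\sum_{i<j,\ i+j=k+2}y_i\,dy_j,\qquad k=1,\dots,q.$$
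Any $2$–plane in $\xi'$ has a basis $u,v$ whose first non-zero $y$–components are $u_i$ and $v_j$, with $i<j$. For $k=i+j-2\le2n-3$ we find $d\alpha_k(u,v)=-u_iv_j\ne0$. So $\xi'$ has no isotropic plane near $x$, which contradicts Lemma 5.2. $\square$

**Example 5.3** (Light but not regular) Let $f'\ge0$ vanish exactly on a Cantor set $C\subset(0,1)$. Let $M=\{(f(y),0,y):0\le y\le1\}\subset\mathbb R^2\times\mathbb R$, and let $\xi$ be the vertical line field. Since $f$ is strictly increasing, $M$ is light, and both of our theorems apply. The field is tangent to $M$ over $C$, so no normal stratum of dimension one can contain any of these points. Finitely many strata of dimension zero cannot cover an uncountable set. Hence the singularities are not regular.

**Example 5.4** (Integrability is needed) In $\mathbb R^3\times\mathbb R^2$ let $M$ be the disc
$$s=(y_1^2-y_2^2,\ 2y_1y_2,\ 0),\qquad |y|\le1,$$
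and let $\xi_t=\ker(ds_1,\ ds_2,\ ds_3-t\,y_1\,dy_2)$. Here $m=2<3=q$. Every $\xi_t$ is tangent to $M$ at the origin and normal elsewhere, so its singularities are regular. The field $\xi_0$ is integrable, while $\xi_1$ is nowhere isotropic. By Lemma 5.2 no diffeomorphism, small or not, carries either of these two fields to the other along $M$.

So in the $C^0$–Singularity Theorem integrability cannot be dropped at either end of the homotopy, although by Theorem 1.1 it can be dropped in between. Five is the least possible dimension for such an example. If $\dim W\le4$ and $m<q$, then the corank is at most one and Theorem 1.2 applies.

**Comments**

(1) The obstruction in Example 5.4 prevents only exact agreement. By the last part of Theorem 4.2, small isotopies pull $\xi_1$ back to fields which converge to $\xi_0$ in $C^\infty$ on a fixed neighbourhood of $M$.

(2) The conditions in Theorems 1.1 and 1.2 are necessary for reaching all targets. A particular target may be reachable without them. For $q<2n-3$ we have not determined which fields of higher corank satisfy 1.2(a) at $t=1$ alone. Nor have we treated families in which $M$ and $\xi$ vary, as in the parametrised theorems of [7, 10].
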